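# Binomial quantum polynomial rings are Yang–Baxter algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every noetherian Koszul algebra of finite global dimension with binomial relations is a twisted structure algebra of an involutive nondegenerate solution of the Yang–Baxter equation. Nothing is assumed about the shape of the binomials. When the relations are nondegenerate, the algebra is always noetherian. In that case each of the following properties alone forces involutivity and the Yang–Baxter equation: finite global dimension, absence of zero divisors, maximal Gelfand–Kirillov dimension.

## 1. Introduction

Throughout, $k$ is an arbitrary field and $X$ is a set of $n\ge1$ generators of degree one. *Noetherian* means left and right noetherian, and $H_M(t)$ is the Hilbert series of $M$. A connected graded algebra $A$ is *Artin–Schelter (AS) regular* if it has finite global dimension $d$ and finite GK dimension, and if on each side $\operatorname{Ext}^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$.

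A **binomial algebra** is a quotient of $k\langle X\rangle$ by relations $u-cv$, where $u,v$ are words of the same length $\ge2$ and $c\in k$.

A **quadratic set** is a bijection $r:X^2\to X^2$, written $r(xy)=\lambda_x(y)\rho_y(x)$. It is *nondegenerate* if all $\lambda_x$ and $\rho_y$ are bijective, *involutive* if $r^2=1$, and *square-free* if it fixes every $xx$. It is a *solution* if $r_1r_2r_1=r_2r_1r_2$, where $r_i$ acts in positions $i,i+1$.

Given scalars $c_{xy}\in k^\times$, with $c_{xy}=1$ whenever $r(xy)=xy$, define a linear map $R$ by $R(xy)=c_{xy}\,r(xy)$. Put
$$A(R)=k\langle X\rangle/(xy-R(xy)),\qquad S(r)=\langle X\mid xy=r(xy)\rangle .$$
We call $A(R)$ a **Yang–Baxter algebra** if $r$ is nondegenerate, $R^2=1$ and $R_1R_2R_1=R_2R_1R_2$.

### Previous results

Gateva-Ivanova and Van den Bergh [GV] proved that Yang–Baxter algebras are noetherian, Koszul, AS regular domains. The known converses are as follows.

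* Gateva-Ivanova [G1] treats *quantum binomial algebras*: $r$ is nondegenerate and square-free, and $R^2=1$. Such an algebra is Yang–Baxter if it is PBW of finite global dimension, or PBW of polynomial growth, or if $\dim A_3=\binom{n+2}3$. In [G2] she shows that a square-free nondegenerate $r$ is an involutive solution if $H_{kS(r)}=(1-t)^{-n}$.
* Cedó, Jespers and Okniński [CJO] assume that $r$ is nondegenerate, involutive, square-free and satisfies the *cyclic condition*. They show that $r$ is a solution if $S(r)$ is cancellative or $\operatorname{GKdim}kS(r)=n$. Jespers and Van Campenhout [JV] remove square-freeness from the cancellative criterion, but keep the cyclic condition.
* Jespers, Kubat and Van Antwerpen [JKV] assume that $r$ is already a nondegenerate solution. They show that $r$ is involutive if $kS(r)$ is prime, has GK dimension $n$, or has finite global dimension.

The algebra $kS(r)$ of a nondegenerate $r$ was known to be noetherian when $r$ is involutive [GJO, JOV] or a solution [JKV].

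Binomial regular algebras have recently arisen in the study of dual reflection groups [BR]. Crawford [Cr] observed that examples found there come from solutions. Bhatoy [Bh] studied 23 four-dimensional binomial regular algebras and their associated solutions.

### New results

**Theorem A.** *Let $A$ be a noetherian binomial algebra of finite global dimension $d$.*

1. *$A$ is an AS regular domain and $\operatorname{GKdim}A=d$.*
2. *The following are equivalent:*
   * *(a) $A$ is Koszul;*
   * *(b) $H_A=(1-t)^{-n}$;*
   * *(c) $A$ is a Yang–Baxter algebra $A(R)$ on the given generators.*

In part 2, nondegeneracy, involutivity and the braid relation are all conclusions. Part 1 is known for PI algebras [StZ], but binomial algebras with general coefficients need not be PI.

**Theorem B.** *Let $r$ be any nondegenerate quadratic set and let $A=A(R)$. Then $A$ is noetherian, and the following are equivalent:*

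1. *$A$ is a Yang–Baxter algebra;*
2. *$A$ has finite global dimension;*
3. *$A$ is AS regular;*
4. *$A$ is a domain;*
5. *$\operatorname{GKdim}A=n$;*
6. *$\dim A_m=\binom{n+m-1}{m}$ for some $m\ge3$;*
7. *$A$ is Koszul and $R^2=1$.*

*If all $c_{xy}=1$, these are also equivalent to $A$ being prime, and to $S(r)$ being left cancellative.*

Theorem B removes the PBW, square-free and involutive hypotheses of [G1], the cyclic condition of [CJO, JV], and the Yang–Baxter hypothesis of [JKV].

## 2. Preliminaries

### Quoted results

Modules in (F2)–(F5) are finitely generated and graded. We write $H^i_{\mathfrak m}$ for local cohomology at the augmentation ideal.

**(F1)** A finitely generated cancellative monoid $T$ of polynomial growth has a virtually nilpotent group of fractions [Gr]. If $T$ also has the ascending chain condition (ACC) on right ideals, this group has a normal subgroup $L$ of finite index such that $T\cap L$ is finitely generated and $[L,L]\subseteq T$ [JO, Theorem 4.4.7].

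**(F2)** Let $A$ be connected graded, noetherian and of finite global dimension. Finite free resolutions give $H_A=1/p_A$, where $p_A=\sum_i(-1)^iH_{\operatorname{Tor}_i(k,k)}$, and $H_M=q_MH_A$ with $q_M\in\mathbb Z[t^{\pm1}]$. For $M\neq0$, $\operatorname{GKdim}M$ is finite and equals the order of the pole of $H_M$ at $1$ [SZ].

**(F3)** If $A$ is noetherian and AS regular of dimension $d$, then $H^i_{\mathfrak m}(M)$ is, up to a shift, the graded dual of $\operatorname{Ext}_A^{d-i}(M,A)$ [Y].

**(F4)** A skew polynomial ring $P=k_{\mathbf q}[z_1,\dots,z_e]$, with variables of positive degrees, is noetherian and AS regular of dimension $e$. For $M\ne0$, the least $i$ with $\operatorname{Ext}^i_P(M,P)\ne0$ is $e-\operatorname{GKdim}M$ [Z].

**(F5)** Local cohomology is unchanged by restriction along a homomorphism of noetherian connected graded algebras that is finite on both sides [AZ, §8].

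**Lemma 2.1.** *Let $T$ be a cancellative $\mathbb N$-graded monoid with $T_0=\{1\}$, with $|T_m|$ polynomially bounded, and with ACC on right ideals. Let $B$ be a graded algebra spanned by elements $b_s$ $(s\in T)$ of degree $|s|$, where $b_1=1$ and $b_sb_{s'}\in k^\times b_{ss'}$. Then $B$ is finite on both sides over a graded homomorphic image of a skew polynomial ring. In particular, $B$ is noetherian.*

*Proof.* Generators of the right ideal $T\setminus\{1\}$ generate $T$, so (F1) applies. Since $T$ has no nontrivial units, $L$ is abelian. Thus $C=T\cap L$ is a finitely generated commutative monoid, and its ideals are finitely generated.

For each coset $gL$ choose $s\in T\cap g^{-1}L$. Both $s(T\cap gL)$ and $(T\cap gL)s$ are ideals of $C$. Hence $T=FC=CF$ for a finite set $F$. The elements $b_c$, for $c$ in a finite generating set of $C$, commute up to nonzero scalars and generate the required subalgebra. ∎

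### Monomials and coordinates

In a binomial algebra, partition the words by the congruence generated by the pairs $(u,v)$ occurring in relations $u-cv$ with $c\ne0$. The ideal of relations is homogeneous for this partition, and each class spans a space of dimension at most one in the algebra. So **pairwise nonproportional nonzero monomials are linearly independent**. In particular, $A(R)=\bigoplus_{s\in S(r)}A_s$ with $\dim A_s\le1$.

Let $r$ be nondegenerate. This means that an equality $r(xy)=x'y'$ is determined by $(x,x')$, and also by $(y,y')$. Hence $r^{-1}$ and the left-right mirror image of $r$ are nondegenerate too.

For $w=x_1\cdots x_m$ put $\lambda_w=\lambda_{x_1}\cdots\lambda_{x_m}$. As in [GV, ESS], define the *coordinates* of $w$ by
$$y_i=\lambda_{x_1\cdots x_{i-1}}(x_i).$$
This defines a bijection of $X^m$. Applying $r_i$ leaves $y_1,\dots,y_{i-1}$ unchanged and puts $y_{i+1}$ in position $i$.

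Order $X$, and order words of equal length lexicographically by their coordinates. Call a word *sorted* if $y_1\le\dots\le y_m$. In any length-preserving quotient of $S(r)$, the least word representing an element is sorted. Consequently
$$\dim A(R)_m\le |S(r)_m|\le\binom{n+m-1}{m}. \tag{2.1}$$

Suppose that $r$ is also involutive. Then $r_i$ interchanges $y_i$ and $y_{i+1}$, and it fixes the word exactly when $y_i=y_{i+1}$. Moreover, $r$ is a solution if and only if
$$\lambda_x\lambda_y=\lambda_{x'}\lambda_{y'}\quad\text{whenever } r(xy)=x'y'. \tag{2.2}$$
Indeed, (2.2) is the equality of first letters in the braid relation. Conversely, (2.2) implies that $r_i$ leaves the later coordinates unchanged, so that it acts on coordinates as the transposition $(i\ i{+}1)$.

**Lemma 2.2.** *Let $r$ be a nondegenerate involutive solution. If no word of length $\le3$ vanishes in $A(R)$, then $A(R)$ is a Yang–Baxter algebra. Every Yang–Baxter algebra is Koszul, has finite global dimension, and has Hilbert series $(1-t)^{-n}$.*

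*Proof.* The elements $R_1R_2R_1(w)$ and $R_2R_1R_2(w)$ are multiples of one word and have the same nonzero image in $A(R)$. So they are equal. Likewise $R^2=1$.

For a Yang–Baxter algebra, $A_m$ is the space of coinvariants of the action of $\mathfrak S_m$ defined by the $R_i$. The stabilizer of a sorted word under the underlying permutation action is generated by the $r_i$ that fix it, and the corresponding $R_i$ fix it too. So each orbit contributes exactly one dimension. Thus $A$ is a cocycle twist of $kS(r)$ with Hilbert series $(1-t)^{-n}$. Such twists are Koszul of finite global dimension by [GV, Theorems 1.3 and 1.4]. ∎

## 3. Proof of Theorem A(1)

Let $N$ be the prime radical of $A$, which is a nilpotent graded ideal. Put $\bar A=A/N$ and $\gamma=\operatorname{GKdim}A$. Step 1 is a classical rank argument, cf. [W]. Eliminating $N$ by a Cohen–Macaulay property follows the strategy of [ATV, StZ].

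**Step 1: $\bar A$ is a domain.** Goldie's reduced rank $\operatorname{rk}$ is an additive function from finitely generated right $A$-modules to $\mathbb N$. It is positive on nonzero right ideals of $\bar A$ [MR, §4.1]. Finite free resolutions give $\operatorname{rk}M=q_M(1)\operatorname{rk}A$ for graded $M$.

For a nonzero graded right ideal $U\subseteq\bar A$ we have
$$0<\operatorname{rk}U\le\operatorname{rk}\bar A\le\operatorname{rk}A,$$
so these three ranks are equal. Taking $U=a\bar A$ shows that the right annihilator of a nonzero homogeneous $a\in\bar A$ has rank zero, hence is zero. So $\bar A$ is a domain.

Also $q_{\bar A}(1)=1$ and $q_N(1)=0$. By (F2), $\operatorname{GKdim}\bar A=\gamma$, and either $N=0$ or $\operatorname{GKdim}N<\gamma$.

**Step 2: local cohomology.** Let $T$ be the monoid of nonzero monomials of $\bar A$, taken up to scalars. It is cancellative and has polynomial growth.

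Given a right ideal $I$ of $T$, the monomials of $A$ whose image is zero or belongs to $I$ span a right ideal of $A$. By linear independence of monomials in $A$, this right ideal determines $I$. So $T$ has ACC on right ideals, and Lemma 2.1 applies to $\bar A$.

By (F5), local cohomology of $\bar A$-modules can be computed over $A$, over $\bar A$, or over a skew polynomial ring. Let $M\ne0$ be a finitely generated graded $\bar A$-module on either side. By (F3) and (F4):

* each $H^i_{\mathfrak m}(M)$ vanishes in large degrees;
* $H^i_{\mathfrak m}(M)=0$ for $i>\operatorname{GKdim}M$;
* $H^i_{\mathfrak m}(M)\ne0$ for $i=\operatorname{GKdim}M$.

Filtering by powers of $N$ extends the first two statements to all finitely generated graded $A$-modules.

**Step 3: $A$ is AS regular.** We have $\operatorname{RHom}(k,A)=\operatorname{RHom}(k,\mathrm R\Gamma_{\mathfrak m}A)$, and $k$ has a finite resolution by finitely generated free modules. By Step 2, $E^j=\operatorname{Ext}^j(k,A)$ vanishes in large degrees. It is therefore finite-dimensional.

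Let $a$ be least with $E^a\neq0$. On each side $\operatorname{Ext}^d(k,A)\ne0$, by minimality of the resolution. Since $E^a$ contains a shift of $k$ and $\operatorname{Ext}^d(-,A)$ is right exact, $\operatorname{Ext}^d(E^a,A)\ne0$.

The double-dual spectral sequence has $\operatorname{Ext}^i(E^j,A)$ in total degree $i-j$ and converges to $k$ in degree zero. Its corner term $\operatorname{Ext}^d(E^a,A)$ survives, so $a=d$. The same holds on the other side. Hence $\operatorname{Ext}^d(-,A)$ is exact on finite-dimensional graded modules, and $\operatorname{Ext}^d(E^d,A)=k$ forces $\dim E^d=1$.

**Step 4: $N=0$.** Now (F3) applies to $A$. Together with Step 2 it gives
$$\operatorname{Ext}_A^i(M,A)=0\qquad\text{for } i<d-\operatorname{GKdim}M. \tag{3.1}$$
Taking $M=A$ gives $d\le\gamma$, while $H^\gamma_{\mathfrak m}(\bar A)\ne0$ gives $\gamma\le d$. If $N\ne0$, then $\operatorname{GKdim}N<d$, and (3.1) gives $\operatorname{Hom}(N,A)=0$, which is absurd. ∎

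## 4. Proof of Theorem A(2)

Lemma 2.2 gives (c)⇒(a). If $A$ is Koszul, then $p_A$ has degree $d$ and constant term $1$, and by part 1 it vanishes to order $d$ at $1$. So $p_A=(1-t)^d$, and the linear term gives $d=n$. This proves (a)⇒(b).

Assume (b), so that $d=n$ by part 1. Let $S$ be the monoid of monomials of $A$ up to scalars. Since $A$ is a noetherian domain with a monomial basis, $S$ is a cancellative Ore monoid. Let $G$ be its group of fractions. Then $A$ is $G$-graded, and length extends to a homomorphism $|\cdot|:G\to\mathbb Z$.

We shall construct coordinates $G\to\mathbb Z^X$ from the fact that multiplicities of $A$-modules are integers.

**Step 1: a normal element of length $n$.** Let $D_i\subseteq S$ be the support of the $G$-graded space $\operatorname{Tor}_i^A(k,k)$. This is the set of degrees of the generators of the $i$th term in the minimal $G$-graded free resolution of $k$, on either side. In particular $D_1=X$.

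By AS regularity, the dual of either resolution is a minimal resolution of a one-dimensional module on the other side. Dualizing inverts the degrees of the generators. So the last term has rank one, say $D_n=\{\Delta\}$, and
$$D_{n-i}^{-1}=D_i\Delta^{-1}=\Delta^{-1}D_i .$$
Elements of $D_j$ with $j<n$ are therefore shorter than $\Delta$, so $|\Delta|=\deg p_A=n$. Taking $i=1$ gives
$$\Delta S=S\Delta,\qquad X^{-1}\Delta\subseteq S .$$
(A related conjugation property of superpotentials appears in [BR].) It follows that each $g\in G$ satisfies $\Delta^mS\subseteq gS\subseteq\Delta^{-m}S$ for all large $m$.

**Step 2: an integer-valued measure.** Let $\mathcal B$ consist of the finite Boolean combinations of sets $gS$ that are contained in some *slab* $\Delta^{-m}S\setminus\Delta^mS$. Every set $gS\setminus hS$ lies in $\mathcal B$. For $E\in\mathcal B$ put
$$H_E=\sum_{g\in E}t^{|g|},\qquad \mu(E)=\lim_{t\to1^-}(1-t)^{n-1}H_E(t).$$

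The indicator function of $E$ is an integer combination of indicator functions of sets $\Delta^{-m}S\cap g_1S\cap\dots\cap g_lS$. These sets are left translates of right ideals of $S$. So (F2) gives $H_E=q/(1-t)^n$ with $q\in\mathbb Z[t^{\pm1}]$. Since $E$ lies in a slab, whose series is $(t^{-mn}-t^{mn})/(1-t)^n$, we have $q(1)=0$. Thus **$\mu(E)$ is a nonnegative integer**.

The function $\mu$ is finitely additive. It is invariant under left translations and under right translation by $\Delta$. Also $\mu(gS\setminus gsS)=|s|$ for $s\in S$.

We claim that
$$\mu(gS\setminus hS)=0\quad\Longrightarrow\quad gS\subseteq hS. \tag{4.1}$$
After a left translation we may assume $g,h\in S$. The module $M=(gA+hA)/hA$ has a basis indexed by $gS\setminus hS$. If $M\ne0$, then $\operatorname{GKdim}M\le n-2$, so $\operatorname{Ext}^1(M,A)=0$ by (3.1). Then $gA+hA\cong hA\oplus M$. This is impossible, because nonzero right ideals of a noetherian domain intersect nontrivially. This proves (4.1).

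**Step 3: coordinates on $G$.** For $x\in X$ let $W_x=S\setminus xS$. Then $\mu(W_x)=1$. For $y\neq x$, the set $W_x\setminus W_y=yS\setminus xS$ contains $y$. By (4.1) and integrality it has measure $1$, so $\mu(W_x\cap W_y)=0$.

The $n$ sets $W_x$ lie in $S\setminus S\Delta$, which has measure $n$. So they partition it up to sets of measure zero. Hence, up to sets of measure zero, every slab is partitioned by sets $W_x\Delta^i$, each of measure one.

For fixed $x$ and $g$, the number $\mu(W_x\Delta^i\cap gS)$ is $0$ or $1$. It is nondecreasing in $i$, because $gS\Delta\subseteq gS$. By Step 1 it is $0$ for $i\ll0$ and $1$ for $i\gg0$. Let $v_x(g)$ be the least $i$ for which it is $1$. Summing over the sets $W_x\Delta^i$ gives
$$\mu(gS\setminus hS)=\sum_{x\in X}\max\{0,\ v_x(h)-v_x(g)\}. \tag{4.2}$$

Put $v=(v_x):G\to\mathbb Z^X$, and let $\varepsilon_x$ be the standard basis vectors. Then $v(1)=0$ and $v(x)=\varepsilon_x$. If $v(g)=v(h)$, then $gS=hS$ by (4.1) and (4.2), so $g=h$. Thus $v$ is injective.

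For $y\in X$, apply (4.2) to the pairs $(g,gy)$ and $(gy,g)$. This shows that
$$v(gy)=v(g)+\varepsilon_{\pi_g(y)}$$
for some $\pi_g(y)\in X$. Since $v$ is injective, $\pi_g$ is a permutation of $X$.

**Step 4: the solution.** The map
$$\Psi(x_1\cdots x_m)=\bigl(x_1,\ \pi_{x_1}(x_2),\ \pi_{x_1x_2}(x_3),\ \dots\bigr)$$
is a bijection of $X^m$. By Step 3, two words are equal in $S$ exactly when their images under $\Psi$ are rearrangements of each other.

In particular, each element of $S$ of length two is represented by one or two words. Let $r$ be the involution of $X^2$ whose orbits are these sets of words. Under $\Psi$ it is the flip, so $\lambda_x=\pi_x$ is bijective. The definition of $r$ is left-right symmetric, so the same argument applied to $A^{\mathrm{op}}$ shows that each $\rho_y$ is bijective.

On $X^3$, the map $r_1$ corresponds under $\Psi$ to $(1\,2)$, since $\pi_{x_1x_2}$ depends only on the element $x_1x_2\in S$. Next consider the words that equal a given $w\in X^3$ in $S$ and have the same first letter. By cancellation they form the set $\{w,r_2w\}$. Their images form the set $\{\Psi w,(2\,3)\Psi w\}$. So $r_2$ corresponds to $(2\,3)$, and $r$ is a solution.

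Define $c_{xy}$ by the equality $xy=c_{xy}r(xy)$ in $A$. The surjection $A(R)\to A$ is an isomorphism by (2.1). By Lemma 2.2, $A$ is a Yang–Baxter algebra. ∎

## 5. Cancellativity and growth

In Sections 5–7, $r$ is an arbitrary nondegenerate quadratic set, $S=S(r)$ and $A=A(R)$.

Moving a letter across a word by successive applications of $r$ gives a bijection
$$X\times X^m\to X^m\times X,\qquad xw\mapsto\lambda_x(w)\,\rho_w(x), \tag{5.1}$$
whose two sides are equal in $S$. By nondegeneracy, $\lambda_x$ permutes $X^m$ and $\rho_w$ permutes $X$.

Call a subset of a graded monoid *small* if it has $O(m^{n-1})$ elements of length at most $m$. The next lemma adapts ideas from [GJO].

**Lemma 5.1.**

* *(a) $J=\bigcap_{x\in X}Sx$ is a nonempty two-sided ideal, and $J^m\subseteq Ss$ whenever $|s|=m$.*
* *(b) $S\setminus sS$ is small for every $s\in S$.*

*Proof.* (a) Given $w$ and $x'$, choose $x$ with $\rho_w(x)=x'$. Then $xw\in Sw\cap Sx'$. Repeating this for all $x'$ gives $J\neq\emptyset$. Clearly $J$ is a left ideal. For $y\in X$ we have $Jy\subseteq Sxy\subseteq S\rho_y(x)$ for all $x$, so $Jy\subseteq J$. Finally $J^m\subseteq J^{m-1}Sx\subseteq J^{m-1}x$ for every $x$, and the last assertion follows by induction.

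(b) Order $X$ with $x$ smallest. A sorted word for an element outside $xS$ has no coordinate equal to $x$. So $S\setminus xS$ is small. For $s=x_1\cdots x_m$ we have $S\setminus sS\subseteq\bigcup_i x_1\cdots x_{i-1}(S\setminus x_iS)$. ∎

**Lemma 5.2.** *Let $T$ be a left cancellative, length-preserving quotient of $S$. Call a word* rigid *if no other word has the same image in $T$. Let $Z$ be the set of letters that begin arbitrarily long rigid words. Then $\lambda_x(Z)=Z$ for all $x\in X$. If $Z=X$, then $r$ is an involutive solution.*

*Proof.* Factors of rigid words are rigid. If $xy$ is rigid, then $r(xy)=xy$, so $y=\lambda_x^{-1}(x)$ and $x=\rho_y^{-1}(y)$. Thus each letter of a rigid word determines both of its neighbours. For $z\in Z$, the rigid words beginning with $z$ are therefore the prefixes of one purely periodic infinite word, of period at most $n$.

Let $f_z$ be the prefix of length $(n!)^2$. All powers of $f_z$ are rigid. Since $f_z$ is an $n!$-th power, $\rho_{f_z}=\mathrm{id}$.

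Fix $x\in X$ and $z\in Z$, and put $h=\lambda_x(f_z)$. The map (5.1) sends $xf_z^j$ to $h^jx$. We show that $h^j$ is rigid.

Let $w$ be a word equal to $h^j$ in $T$. For each $y\in X$, the map (5.1) sends $y\,\lambda_y^{-1}(w)$ to $w\,\theta(y)$ for some letter $\theta(y)$. Since (5.1) is injective, $\theta$ is a permutation of $X$. Let $e$ be its order. Then there are words $u_1,\dots,u_e$, with $u_1=\lambda_x^{-1}(w)$, such that in $T$
$$x\,u_1\cdots u_e=w^ex=h^{je}x=xf_z^{je}.$$
Cancel $x$. Rigidity of $f_z^{je}$ gives $u_1=f_z^j$ as words. Hence $w=\lambda_x(f_z^j)=h^j$ as words, so $h^j$ is rigid.

The word $h$ begins with $\lambda_x(z)$. We conclude that $\lambda_x(z)\in Z$, so $\lambda_x(Z)=Z$, and that
$$xf_z=f_{\lambda_x(z)}\,x .$$

Now suppose $Z=X$. For every word $u$ we get $f_z\,u=u\,f_{\lambda_u^{-1}(z)}$ in $T$. By left cancellation and rigidity, this identity determines $\lambda_u$ from $T$ and the image of $u$ in $T$. In particular (2.2) holds.

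The same description applies to the nondegenerate map $r^{-1}$, which defines the same monoid. So $r$ and $r^{-1}$ have the same maps $\lambda_x$. Hence $r(xy)$ and $r^{-1}(xy)$ have the same first letter. They are equal in $T$ and all letters are rigid, so they are the same word. Thus $r$ is involutive, and by (2.2) it is a solution. ∎

**Proposition 5.3.** *If $S$ is left cancellative, or if $S$ is not small, then $r$ is an involutive solution.*

*Proof.* Suppose $S$ is left cancellative, and take $T=S$. For $y=\lambda_x^{-1}(x)$, the word $r(xy)$ begins with $x$, so it equals $xy$ by cancellation. Hence every letter begins arbitrarily long words fixed by all $r_i$. Such words are rigid, so $Z=X$ and Lemma 5.2 applies.

In general, write $a\sim b$ if $sa=sb$ for some $s\in S$. By Lemma 5.1(a), this holds if and only if, for some $m$, we have $ua=ub$ for all $u\in J^m$. The second description shows that $\sim$ is a congruence. The first shows that $T=S/{\sim}$ is left cancellative. It suffices to prove that $S$ is small if $Z\ne X$ for this $T$.

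Choose $\ell$ such that no rigid word of length $\ell$ begins outside $Z$. Let $S'$ be the quotient of $S$ by the finitely many relations of length $\ell$ that hold in $T$. Order $X$ so that its largest letter $z$ is not in $Z$.

Suppose that the least word for an element of $S'$ has its last $\ell$ coordinates equal to $z$. Write it as $uw$ with $|w|=\ell$. The first letter of $w$ is $\lambda_u^{-1}(z)$, which is outside $Z$ by Lemma 5.2. So $w=w'$ in $S'$ for a different word $w'$. The word $uw'$ has the same first $|u|$ coordinates as $uw$, and its remaining coordinates are not all $z$. It is therefore smaller, a contradiction.

So least words are sorted and have fewer than $\ell$ coordinates equal to $z$. Hence $S'$ is small. For large $m$ and $s\in J^m$, the map $S\to sS$, $a\mapsto sa$, factors through $S'$, because $J^m$ is an ideal and only finitely many relations were added. So $sS$ is small. By Lemma 5.1(b), $S$ is small. ∎

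## 6. The noetherian property

**Proposition 6.1.** *The algebra $A=A(R)$ is noetherian.*

*Proof.* By symmetry it suffices to work on the right. For $Y\subseteq X$ let
$$M_Y=A\Big/\sum_{x\notin Y}xA .$$
Thus $M_\emptyset=k$ and $M_X=A$. We prove that $M_Y$ is noetherian by induction on $j=|Y|$. Let $j\geq1$.

**Step 1: a quiver.** Take the $j$-element subsets of $X$ as vertices, with an arrow $Y\to\lambda_y^{-1}(Y)$ labelled $y$ for each $y\in Y$. A path is determined by the word it spells together with either endpoint. Left multiplication by $y$ gives an exact sequence
$$M_{\lambda_y^{-1}(Y)}\longrightarrow M_Y\longrightarrow M_{Y\setminus\{y\}}\longrightarrow0 .$$
By the inductive hypothesis:

$(*)$ *For each path $p:Y\to Y'$, left multiplication by $p$ is a map $M_{Y'}\to M_Y$ with noetherian cokernel.*

These maps also show that a word which is not a path from $Y$ vanishes in $M_Y$.

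Every vertex leads to a strongly connected component that no arrow leaves. By $(*)$ it suffices to treat the vertices of one such component $Q$. If a path from some $Y\in Q$ vanishes in $M_Y$, then $(*)$ shows that $M_Y$ is noetherian, and then so is $M_{Y'}$ for every $Y'\in Q$.

So assume that, for $Y\in Q$, a word $w$ is a path from $Y$ exactly when it is nonzero in $M_Y$. Its endpoint is then $\{x: wx\ne0\text{ in }M_Y\}$. Thus both the property of being a path from $Y$ and the endpoint depend only on the class of $w$ in $S$. The classes of paths form a category $\mathcal C$ with object set $Q$, composed from left to right.

Let $B\subseteq\operatorname{Mat}_Q(A)$ be the algebra whose $(Y,Y')$ entry is spanned by the paths $Y\to Y'$. Let $e_Y$ be its diagonal idempotents. Sending $x$ to the sum of the arrows labelled $x$ defines a homomorphism $\phi:A\to B$. We have
$$e_YB=e_Y\phi(A)\cong M_Y,\qquad Be_Y=\phi(A)e_Y. \tag{6.1}$$

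**Step 2: a left cancellative quotient.** The map $r$ permutes the paths of length two with given endpoints. So, for an arrow $y:Y\to Y'$, the map $\rho_y$ injects the labels of arrows of $Q$ into $Y$ in the labels of arrows of $Q$ into $Y'$. By strong connectivity, these injections are bijections.

The proof of Lemma 5.1(a) therefore applies to $\mathcal C$. The morphisms that are right divisible by every arrow into their target form a two-sided ideal $\mathcal J$, which contains morphisms with every target. Each element of $\mathcal J^m$ is right divisible by every path of length $m$ with the same target. By strong connectivity, $\mathcal J^m$ contains a loop at each vertex.

Let $K=\{b\in B:\mathcal J^mb=0\text{ for some }m\}$. This is a graded ideal contained in $B_+=B_{\geq1}$. An element $b\in e_YB$ lies in $K$ exactly when $pb=0$ for some path $p$ ending at $Y$. Hence all paths are nonzero in $\bar B=B/K$, and left multiplication by a path ending at $Y$ is injective on $e_Y\bar B$.

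**Step 3: $\bar B$ is right noetherian.** Let $T$ be the monoid of images in $\bar B$ of loops at $Y$, taken up to scalars. It is left cancellative, and $|T_m|$ is polynomially bounded by (2.1).

The monoid $\mathcal C(Y,Y)$ has ACC on right ideals. Indeed, an ascending chain of right ideals containing a loop $p$ generates a chain of submodules of $e_YB$ containing $pB$. This chain stabilizes by $(*)$, and each right ideal is the set of loops in the submodule it generates. So the quotient $T$ also has ACC on right ideals.

Next we show that $T$ is right cancellative. Suppose $as=bs$ with $a\ne b$. By Step 2 there is $u\in T$ with $uT\subseteq Tas$. For each $f\in T_i$ choose $f'$ with $uf=f'as$. The $2|T_i|$ elements $f'a$, $f'b$ are distinct: right multiplication by $s$ recovers $uf$, and hence $f$, while $f'a\ne f'b$ by left cancellation. Thus $|T_{i+|u|-|s|}|\ge2|T_i|$ for all $i$. This contradicts polynomial growth.

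By Lemma 2.1, $e_Y\bar Be_Y$ is noetherian. Left multiplication by a path $Y\to Y'$ embeds $e_{Y'}\bar Be_Y$ in it as a right ideal. So $\bar B$ is a finitely generated right module over its noetherian diagonal subalgebra, and is right noetherian.

**Step 4: $B$ is right noetherian.** The right $\bar B$-module $B_+/B_+K$ is finitely generated, hence so is its submodule $K/B_+K$. By graded Nakayama, $K$ is finitely generated as a two-sided ideal. Therefore $\mathcal J^mK=0$ for some $m$.

For a loop $p\in\mathcal J^m$ at $Y$, the module $pB$ is a cyclic $\bar B$-module, hence noetherian. The quotient $e_YB/pB$ is noetherian by $(*)$. So $B$ is right noetherian.

**Step 5: return to $A$.** If $w$ is a path from $Y$ and $y\in Y$, then $w\,\lambda_w^{-1}(y)$ is a path from $Y$ lying in $yS$. Repeating this, we obtain a path $q_Y$ from $Y$ lying in $\bigcap_{y\in Y}yS$.

Its word is not a path from any other vertex $Y'\in Q$, because it is equal in $S$ to a word beginning outside $Y'$. So $q_Y\in\phi(A)$. By (6.1), the ideal $I=\sum_YBq_YB$ is contained in $\phi(A)$. By $(*)$, $B/I$ is a noetherian $A$-module.

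Let $U$ be an $A$-submodule of $B$. Then $UI\subseteq U\subseteq UB$. The right ideal $UI$ is finitely generated over $B$, hence over $A$ by (6.1). The module $UB/UI$ is finitely generated over $B/I$, hence noetherian over $A$. So $U$ is finitely generated. Thus $B\cong\bigoplus_{Y\in Q}M_Y$ is a noetherian $A$-module, and the induction is complete. ∎

## 7. Proof of Theorem B

The algebra $A$ is noetherian by Proposition 6.1. By Lemma 2.2, condition 1 implies 2, 5, 6 and 7. By Theorem A(1), conditions 2 and 3 are equivalent and imply 4.

**4⇒1.** If $A$ is a domain, no word vanishes and $S$ is cancellative. Apply Proposition 5.3 and Lemma 2.2.

**5⇒1.** The monoid $S$ is not small, so $r$ is an involutive solution by Proposition 5.3. If a word $s$ vanished, $A$ would be spanned by the small set $S\setminus sS$. So no word vanishes, and Lemma 2.2 applies.

**7⇒2.** Since $R^2=1$, the quadratic dual $A^!$ has the following relations: the words fixed by $r$ are zero, and the two words in any other orbit are nonzero multiples of each other. Sorting shows that $A^!$ is spanned by words with strictly increasing coordinates. So $A^!_{n+1}=0$, and Koszulity gives global dimension at most $n$.

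**6⇒1.** The sorted words of length $m$ are linearly independent. So are those of any smaller length. Otherwise some shorter sorted word would be zero or a multiple of a smaller word. The same would then hold for a sorted extension of it to length $m$, and sorting the smaller word would give a dependence in length $m$.

Thus equality holds throughout (2.1) in degrees 2 and 3. In particular no word of length $\le3$ vanishes. By Lemma 2.2, it remains to show that $r$ is an involutive solution.

By nondegeneracy, $r$ has at most $n$ fixed points. It has $\binom{n+1}2$ orbits, so it has exactly $n$ fixed points and is involutive.

We finish with the orbit count of [G1], which does not need square-freeness. The orbits of the two involutions $r_1,r_2$ on $X^3$ are paths or even cycles. Each involution fixes $n^2$ words, so there are $n^2$ paths. Exactly $n$ of them are singletons.

No path has exactly two words. If $r_2$ exchanged two words fixed by $r_1$, their coordinates would be $(a,a,c)$ and $(a,c,a)$, forcing $a=c$. The other case is the mirror image.

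A word $w$ on a cycle has coordinates $(a,b,c)$ with $a\ne b$ and $b\ne c$. Comparing first letters gives $r_1w\ne r_2w$ and $r_2r_1w\ne r_1r_2w$. So every cycle has at least six words. The number of orbits is therefore at most
$$n^2+\frac{n^3-n-3(n^2-n)}6=\binom{n+2}3 .$$
Equality forces all nontrivial paths to have three words and all cycles to have six. Then $(r_1r_2)^3=1$, as required.

**The case $c_{xy}=1$.** A domain is prime. If $kS$ is prime and $sa=sb$, then $J^{|s|}(a-b)=0$ by Lemma 5.1(a), so $a=b$. Finally, left cancellativity implies condition 1 by Proposition 5.3. ∎

## 8. A consequence, and the role of the hypotheses

By Step 4 of Section 4, the monoid of monomials determines $r$. Theorem A and Lemma 2.2, with Proposition 6.1, therefore give the following classification.

**Corollary.** *Up to isomorphism, the monoids of monomials of noetherian Koszul binomial algebras of global dimension $n$ correspond bijectively to the involutive nondegenerate solutions on $n$ points.*

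By the enumeration in [ESS], there are $2, 5, 23, 88, 595$ such monoids for $n=2,3,4,5,6$. The value for $n=4$ agrees with the number of examples in [Bh].

The remaining hypotheses cannot simply be omitted.

* The algebra $k\langle a,b\rangle/(ab-b^2)\cong k\langle c,b\rangle/(cb)$ is Koszul, has global dimension 2 and Hilbert series $(1-t)^{-2}$, and is not a domain. It comes from an involutive $r$ with every $\lambda_x$ bijective. So Theorem A fails without the noetherian hypothesis, and Theorem B fails with one-sided nondegeneracy.
* The cubic regular algebra $k\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x)$ is noetherian and binomial. So the conditions of Theorem A(2) are not automatic.
* An example of Wiertel and Van Antwerpen, reported in [G2], is a noninvolutive nondegenerate solution with Koszul algebra. So $R^2=1$ is needed in condition 7.

We do not know whether "noetherian" can be replaced by "AS regular" in Theorem A. This would follow from the conjecture that all AS regular algebras are noetherian.
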